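\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Mk}{\mathcal{M}_k}
\newcommand{\Mkk}{\mathcal{M}_{k-1}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\Rm}{\mathbb{R}^m}
\newcommand{\Clm}{\mathcal{C}l_m}
\newcommand{\Sm}{\mathbb{S}^{m-1}}
\newcommand{\Dtwo}{\mathcal{D}_2}

\begin{document}

\title{A Short Proof of the Borel-Pompeiu Formula for the Higher Spin Laplace Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Ryan obtained a Borel-Pompeiu type formula for the higher spin Laplace operator from the function theory of four Rarita-Schwinger type operators. In this paper, we give a short proof that does not use this theory. We first write the higher spin Laplace operator as a product of two first order operators, both built from one operator whose square is a scalar. Next, we apply these factors to the integral kernels, which takes a single use of the chain rule. The formula, with all its constants, then follows from one application of the divergence theorem. A Green type integral formula is an immediate consequence.
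\end{abstract}

\section{Introduction}
In Clifford analysis \cite{BDS,DSS}, the Laplacian on $\Rm$ is factored as $\Delta_x=-D_x^2$, where $D_x$ is the Dirac operator. This gives a quick route to Green's representation formula. The Dirac operator sends the Newton kernel to the Cauchy kernel, up to sign, and it annihilates the Cauchy kernel. Hence the boundary integrand is the flux of a field whose divergence can be read off at once.

Higher spin theory deals with functions whose values are homogeneous harmonic or monogenic polynomials in a second variable. The part of $D_x$ is taken by the Rarita-Schwinger operator $R_k$ and its companion $Q_k$, whose integral formulas are found in \cite{BSSV,DLRV,LR}. The part of $\Delta_x$ is taken by the higher spin Laplace operator $\Dtwo$, which was constructed, together with its fundamental solution, in \cite{ER,DER}. Ding and Ryan \cite[Theorem 6]{DR} established a Borel-Pompeiu type formula for $\Dtwo$. They decompose $\Dtwo$ into four products of Rarita-Schwinger type operators, starting from identities in \cite{BSSV,DER}. They then relate the known fundamental solutions of $\Dtwo$, $R_k$ and $Q_k$, and integrate by parts term by term with three versions of Stokes' theorem. In \cite{DR2}, they point out that the formula also follows from a Clifford-valued Green identity, which rests on the same decomposition and the same Stokes' theorems; a scalar Green formula with different boundary terms is given there too. In \cite{DR3}, they recast the decomposition as a product of $2\times2$ matrices of operators.

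The aim of this paper is to show that the quick route is available for $\Dtwo$ as well. Let $G$ be a suitable multiple of the difference of the two Almansi-Fischer projections, so that $G^2$ is a scalar. We show that, up to a constant,
$$\Dtwo=(GD_x+D_xG-2D_x)(GD_x+D_xG).$$
The first factor sends the higher spin Newton kernel to a multiple of $G$ times the higher spin Cauchy kernel, and the second factor annihilates the latter. These facts are compact forms of Propositions 1 and 2 of \cite{DR} and of the differential equations for the kernels in \cite{BSSV,DLRV,LR}. What is new is their expression through $G$, which gives each of them a direct proof of a few lines. We quote no result on $\Dtwo$ or on Rarita-Schwinger type operators. In particular, we do not assume that any of the kernels is a fundamental solution. Our only tools are the divergence theorem and textbook facts on spherical harmonics.

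Section 2 fixes the notation and the kernels, including one sign that has to be corrected in \cite{DR}. The factorization is proved in Section 3, and the identities for the kernels in Section 4. Section 5 contains the Borel-Pompeiu type formula and the Green type integral formula.

\section{Preliminaries}
Throughout, $k\geq0$, $m\geq3$ and $m\neq4$. (The kernel $H_k$ below is undefined for $m=2,4$.) We put
$$N=m+2k-2,\qquad a_k=\frac{m-2}{N},$$
and we write $\omega_m$ for the area of the unit sphere $\Sm$. Let $\Clm$ be the complex Clifford algebra generated by $\Rm$, with $\xi\eta+\eta\xi=-2\langle\xi,\eta\rangle$, and let $e_1,\dots,e_m$ be the standard basis of $\Rm$. A vector that appears as an operator acts by left multiplication. The Dirac operators $D_x=\sum_je_j\partial_{x_j}$ and $D_u=\sum_je_j\partial_{u_j}$ satisfy $D_u^2=-\Delta_u$ and
\begin{equation}\label{rules}
D_u\xi+\xi D_u=-2\langle\xi,D_u\rangle,\qquad D_uu+uD_u=-m-2\sum_ju_j\partial_{u_j},
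\end{equation}
where $\xi$ is a constant vector and $\langle\xi,D_u\rangle=\sum_j\xi_j\partial_{u_j}$.

Let $\Hk$ be the space of $\Clm$-valued harmonic polynomials in $u$ that are homogeneous of degree $k$. Let $\Mk$ be the kernel of $D_u$ in $\Hk$, with $\mathcal{M}_{-1}=0$. We have $D_u\Hk\subset\Mkk$, and (\ref{rules}) gives $D_u(up)=-Np$ for $p\in\Mkk$. Thus $\Hk=\Mk\oplus u\Mkk$. This is the \emph{Almansi-Fischer decomposition}, and its projections are
$$P_k^+=1+\frac{uD_u}{N},\qquad P_k^-=-\frac{uD_u}{N}.$$
One sets $R_k=P_k^+D_x$ on $\Mk$-valued functions and $Q_k=P_k^-D_x$ on $u\Mkk$-valued functions. On $\Hk$-valued functions $f(x,u)$, \textbf{the higher spin Laplace operator} is
$$\Dtwo=\Delta_x-\frac{4\langle u,D_x\rangle\langle D_u,D_x\rangle}{N}+\frac{4\|u\|^2\langle D_u,D_x\rangle^2}{N(N-2)}.$$

For $g,h\in\Hk$, let $(g,h)_u=\int_{\Sm}g(u)h(u)\,dS(u)$. The projections act from the right by $gP_k^-=-(gD_u)u/N$ and $gP_k^+=g-gP_k^-$, where $gD_u=\sum_j(\partial_{u_j}g)e_j$. In terms of the rotation fields $\ell_{ij}=u_i\partial_{u_j}-u_j\partial_{u_i}$,
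$$uD_uh=-kh+\sum_{i<j}e_ie_j\ell_{ij}h,\qquad (gD_u)u=-kg-\sum_{i<j}(\ell_{ij}g)e_ie_j.$$
Since each $\ell_{ij}$ is skew-symmetric on the sphere,
\begin{equation}\label{adjoint}
(gP_k^\pm,h)_u=(g,P_k^\pm h)_u.
\end{equation}

We use the following standard facts on complex-valued polynomials \cite{ABR,GM}. Spherical harmonics of different degrees are orthogonal. The homogeneous polynomials of degree $k$ are the direct sum of the harmonic ones and of $\|u\|^2$ times the homogeneous polynomials of degree $k-2$. The group $SO(m)$ acts irreducibly on the harmonic ones, and they have a real symmetric reproducing kernel $Z_k^2(u,v)$.

Applying $P_k^+$ to $Z_k^2(v,u)$ in the variable $v$ gives the reproducing kernel $Z_k^1(v,u)$ of $\Mk$; we set $Z_{-1}^1=0$. For $h=p_k+up_{k-1}\in\Mk\oplus u\Mkk$,
\begin{equation}\label{reproduce}
\begin{gathered}
(Z_k^2(u,v),h)_u=h(v),\qquad (Z_k^1(v,u),h)_u=p_k(v),\\
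(Z_{k-1}^1(v,u)u,h)_u=-p_{k-1}(v).
\end{gathered}
\end{equation}
The last equality holds because $uh=up_k-p_{k-1}$ on $\Sm$, and $up_k$ is harmonic of degree $k+1$.

Given $x\neq0$, a prime will denote reflection in the hyperplane $x^\perp$:
\begin{equation}\label{reflect}
\xi'=\frac{x\xi x}{\|x\|^2}=\xi-\frac{2\langle\xi,x\rangle x}{\|x\|^2},\qquad\text{so that}\qquad \xi x=-x\xi'.
\end{equation}
The three kernels of the Borel-Pompeiu type formula are
\begin{align*}
H_k(x,u,v)&=c_k\|x\|^{2-m}Z_k^2(u',v),\\
E_k(x,u,v)&=\frac{-1}{\omega_ma_k}\,\frac{x}{\|x\|^m}Z_k^1(v',u),\\
F_k(x,u,v)&=\frac{-1}{\omega_ma_k}\,v\frac{x}{\|x\|^m}Z_{k-1}^1(v',u)u,
\end{align*}
where
$$c_k=\frac{(m+2k-4)\Gamma(\frac m2-1)}{4(4-m)\pi^{m/2}}=-\frac{N-2}{(m-2)(m-4)\omega_m}.$$
It is convenient to regard them as operators on $\Hk$. Define
$$(\rho_xh)(u)=h(u'),\qquad K(x)=\frac{x}{\|x\|^m}\rho_x,\qquad M(x)=\|x\|^{2-m}\rho_x=-xK(x).$$
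By (\ref{reproduce}) and the relation $vx=-xv'$, every $h\in\Hk$ satisfies
\begin{equation}\label{dictionary}
\begin{gathered}
(H_k,h)_u=c_k(Mh)(v),\\
(E_k,h)_u=\frac{-1}{\omega_ma_k}(KP_k^+h)(v),\qquad (F_k,h)_u=\frac{-1}{\omega_ma_k}(KP_k^-h)(v).
\end{gathered}
\end{equation}

\begin{remark}\label{conventions}
In Section 2 of \cite{DR}, $E_k$ and $F_k$ are displayed with $u$ and $v$ interchanged. That is the convention of \cite{LR}, where the pairing is taken in $v$, whereas here it is taken in $u$. Also, $E_k$ is displayed there without the minus sign. This sign is necessary: for $k=0$, $f=1$, $y=0$ and $\Omega$ the unit ball, the opposite sign would turn Theorem \ref{BP} into $-1=1$. The kernels above are exactly the ones that satisfy the relations with $H_k$ used in the proof in \cite{DR}; see Remark \ref{same}.
\end{remark}

\section{A factorization of $\Dtwo$}
On $\Hk$, consider the operator
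$$G=uD_u+\frac N2=\frac N2(P_k^+-P_k^-),\qquad G^2=\frac{N^2}{4}.$$
Up to a sign and an additive constant, it is the spherical Dirac operator of \cite{DSS}. For $\xi\in\Rm$, we define
\begin{equation}\label{alpha}
\alpha(\xi)=G\xi+\xi G=N(P_k^+\xi P_k^+-P_k^-\xi P_k^-),\qquad \beta(\xi)=\alpha(\xi)-2\xi.
\end{equation}
These are the symbols of the first order operators
$$\alpha(D_x)=\sum_j\alpha(e_j)\partial_{x_j}=N(R_kP_k^+-Q_kP_k^-),\qquad \beta(D_x)=\alpha(D_x)-2D_x.$$
By (\ref{rules}), $uD_u\xi=-u\xi D_u-2u\langle\xi,D_u\rangle$. Therefore
\begin{equation}\label{commutator}
G\xi-\xi G=2L(\xi),\qquad\text{where}\quad L(\xi)=\langle u,\xi\rangle D_u-u\langle\xi,D_u\rangle,
\end{equation}
and so $\alpha(\xi)=2\xi G+2L(\xi)$.

\begin{proposition}\label{factor}
On $\Hk$-valued functions, $\beta(D_x)\alpha(D_x)=-N(N-2)\Dtwo$.
\end{proposition}
\begin{proof}
Both sides are homogeneous of order two with constant coefficients in $x$, so it is enough to compare their symbols at a unit vector $\xi$. Write $\alpha,\beta,L$ for the values at $\xi$, and put $s=\langle u,\xi\rangle$ and $\delta=\langle\xi,D_u\rangle$. Since $G^2$ and $\xi^2$ are scalars,
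$$\alpha^2-4L^2=(G\xi+\xi G)^2-(G\xi-\xi G)^2=2(G\xi^2G+\xi G^2\xi)=-N^2.$$
Together with $\xi\alpha=-2G+2\xi L$, this gives
$$\beta\alpha=\alpha^2-2\xi\alpha=-N(N-2)+4(L^2+uD_u-\xi L).$$
On $\Hk$, the product rule and (\ref{rules}) evaluate the four terms of $L^2=(sD_u-u\delta)^2$:
\begin{align*}
sD_u\,sD_u&=s\xi D_u, & -sD_u\,u\delta&=Ns\delta+suD_u\delta,\\
-u\delta\,sD_u&=-uD_u-suD_u\delta, & u\delta\,u\delta&=u\xi\delta-\|u\|^2\delta^2.
\end{align*}
We add them, subtract $\xi L=s\xi D_u-\xi u\delta$, and use $u\xi+\xi u=-2s$. The result is $L^2+uD_u-\xi L=(N-2)s\delta-\|u\|^2\delta^2$. Hence
$$\beta\alpha=-N(N-2)\Big(1-\frac{4s\delta}{N}+\frac{4\|u\|^2\delta^2}{N(N-2)}\Big),$$
and the bracket is the symbol of $\Dtwo$.
\end{proof}

\section{Action of the two factors on the kernels}
In this section $x\neq0$ and $\zeta=x/\|x\|$.
\begin{proposition}\label{kernels}
As operators on $\Hk$,
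$$\sum_j(\partial_{x_j}K)\alpha(e_j)=0,\qquad \sum_j(\partial_{x_j}M)\beta(e_j)=-2(m-4)KG.$$
\end{proposition}
Both identities come from the next lemma. Its first part is the familiar invariance of the projections under reflections \cite{BSSV,DLRV}.
\begin{lemma}\label{chain}
The operator $K$ commutes with $G$, and hence with $P_k^\pm$. Moreover,
$$\sum_j(\partial_{x_j}K)e_j=\frac{2}{\|x\|}KL(\zeta).$$
\end{lemma}
\begin{proof}
By (\ref{reflect}) and the chain rule, for any polynomial $h$,
\begin{gather*}
uxh(u')=-xu'h(u'),\\
D_u\big(xh(u')\big)=\sum_je_j'x(\partial_{u_j}h)(u')=-x(D_uh)(u').
\end{gather*}
So $K$ anticommutes with $u$ and with $D_u$, and it commutes with $G$.

Differentiating (\ref{reflect}) gives $\partial_{x_j}u'=2\|x\|^{-1}\big(\langle u',\zeta\rangle e_j-u_j'\zeta\big)$, where $u_j'$ is the $j$th coordinate of $u'$. Consequently,
$$\partial_{x_j}\rho_x=\frac{2}{\|x\|}\rho_x\big(\langle u,\zeta\rangle\partial_{u_j}-u_j\langle\zeta,D_u\rangle\big),\qquad \sum_j(\partial_{x_j}\rho_x)e_j=\frac{2}{\|x\|}\rho_xL(\zeta).$$
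The other factor of $K$ contributes nothing, since $\sum_j\partial_{x_j}\big(x\|x\|^{-m}\big)e_j=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernels}]
The operator $G$ commutes with $K$ and with its derivatives. Thus Lemma \ref{chain} and (\ref{commutator}) give
$$\sum_j(\partial_{x_j}K)\alpha(e_j)=\frac{2}{\|x\|}K\big(GL(\zeta)+L(\zeta)G\big)=\frac{1}{\|x\|}K(G^2\zeta-\zeta G^2)=0.$$
For the second identity, we differentiate $M=-xK$. Note that $xK=Kx$, and that $e_jK=-Ke_j'=K(2\zeta_j\zeta-e_j)$ by (\ref{reflect}). The first identity and Lemma \ref{chain} then yield
\begin{align*}
-\sum_j(\partial_{x_j}M)\beta(e_j)&=\sum_je_jK\beta(e_j)-2x\sum_j(\partial_{x_j}K)e_j\\
&=K\Big(2\zeta\beta(\zeta)-4\zeta L(\zeta)-\sum_je_j\beta(e_j)\Big).
\end{align*}
Now $\beta(\xi)=2\xi(G-1)+2L(\xi)$ and $\sum_je_jL(e_j)=2uD_u+2k=2G-m+2$. So the last bracket equals
$$-4(G-1)+2m(G-1)-2(2G-m+2)=2(m-4)G.\eqno\qedhere$$
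\end{proof}

\section{Integral formulas for $\Dtwo$}
We can now prove the theorem of Ding and Ryan. It is stated in \cite{DR} for $f\in C^\infty(\Rm,\Hk)$, but two derivatives near $\overline\Omega$ are enough.
\begin{theorem}\label{BP}\textbf{(Borel-Pompeiu type formula)}\\
Let $\Omega\subset\Rm$ be a bounded domain with piecewise smooth boundary, outer unit normal $n$ and surface measure $\sigma$, and put $d\sigma_x=n(x)d\sigma(x)$. Let $\Omega'$ be a domain containing $\overline\Omega$, let $f\in C^2(\Omega',\Hk)$, and let $y\in\Omega$. With $H_k,E_k,F_k$ evaluated at $(x-y,u,v)$ and $f=f(x,u)$,
\begin{align*}
&\int_{\partial\Omega}\Big(H_k\Big(P_k^+-\frac{2P_k^-}{m+2k-4}\Big),d\sigma_xR_kP_k^+f\Big)_u+\int_{\partial\Omega}\big(E_k,d\sigma_xP_k^+f\big)_u\\
&+\int_{\partial\Omega}\Big(H_k\frac{2P_k^++(m+2k)P_k^-}{m+2k-4},d\sigma_xQ_kP_k^-f\Big)_u+\int_{\partial\Omega}\big(F_k,d\sigma_xP_k^-f\big)_u\\
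&\qquad=f(y,v)-\int_\Omega(H_k,\Dtwo f)_u\,dx^m.
\end{align*}
\end{theorem}
The contribution of the singularity is determined by the following lemma of Dunkl, Li, Ryan and Van Lancker \cite{DLRV}. We prove it by taking a trace.
\begin{lemma}\label{mean}
On $\Hk$, we have $\displaystyle\frac1{\omega_m}\int_{\Sm}\rho_\zeta\,dS(\zeta)=a_k$.
\end{lemma}
\begin{proof}
Working componentwise, we may restrict to complex-valued harmonics. The average commutes with $SO(m)$, so it is a scalar by Schur's lemma. All reflections are conjugate, so this scalar is $\tau_k/d_k$, where $\tau_k$ is the trace of $u_1\mapsto-u_1$ on the harmonics of degree $k$ and $d_k$ is their dimension. Counting monomials, and removing the multiples of $\|u\|^2$, we get
$$\sum_k\tau_kt^k=\frac{1-t^2}{(1+t)(1-t)^{m-1}}=(1-t)^{2-m},$$
$$\sum_kd_kt^k=\frac{1-t^2}{(1-t)^m}=\Big(1+\frac{2t}{m-2}\frac{d}{dt}\Big)(1-t)^{2-m}.$$
Hence $d_k=\big(1+\frac{2k}{m-2}\big)\tau_k$, that is, $\tau_k/d_k=a_k$.
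\end{proof}

\begin{proof}[Proof of Theorem \ref{BP}]
Write $M=M(x-y)$ and $K=K(x-y)$. For $x\neq y$, define the $\Hk$-valued function
$$V(\xi)=\frac{c_k}{N(N-2)}\Big(M\beta(\xi)\alpha(D_x)f+2(m-4)KG\alpha(\xi)f\Big),$$
which is linear in $\xi\in\Rm$.

We first identify $V(n)$. The two combinations of projections in the theorem are $W^\pm=(NP_k^\pm\mp2)/(N-2)$, and (\ref{alpha}) gives
\begin{equation}\label{W}
\beta(\xi)=(N-2)(W^+\xi P_k^+-W^-\xi P_k^-).
\end{equation}
Also $G\alpha(\xi)=\frac{N^2}{2}(P_k^+\xi P_k^++P_k^-\xi P_k^-)$. Inserting $\alpha(D_x)=N(R_kP_k^+-Q_kP_k^-)$ and the value of $c_k$, we find
\begin{equation}\label{V}
\begin{split}
V(\xi)={}&c_kM\big(W^+\xi R_kP_k^+f+W^-\xi Q_kP_k^-f\big)\\
&-\frac{1}{\omega_ma_k}K\big(P_k^+\xi P_k^+f+P_k^-\xi P_k^-f\big).
\end{split}
\end{equation}
By (\ref{adjoint}) and (\ref{dictionary}), the left side of the theorem is the value at $v$ of $\int_{\partial\Omega}V(n)\,d\sigma$.

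Next, we compute the divergence $\sum_j\partial_{x_j}V(e_j)$. By Proposition \ref{kernels}, the term in which $M$ is differentiated cancels the term $2(m-4)KG\alpha(D_x)f$. The term in which $K$ is differentiated vanishes by the same proposition, since $KG=GK$. Thus Proposition \ref{factor} gives
$$\sum_j\partial_{x_j}V(e_j)=\frac{c_k}{N(N-2)}M\beta(D_x)\alpha(D_x)f=-c_kM\Dtwo f.$$
Let $B_r$ be a closed ball in $\Omega$ with center $y$ and radius $r$, and write $x=y+r\zeta$ on its boundary. By the divergence theorem,
\begin{equation}\label{div}
\int_{\partial\Omega}V(n)\,d\sigma=r^{m-1}\int_{\Sm}V(\zeta)\,dS(\zeta)-\int_{\Omega\setminus B_r}c_kM\Dtwo f\,dx^m.
\end{equation}

Finally, we let $r\to0$. Since $M=O(\|x-y\|^{2-m})$ is integrable, the last integral tends to the integral over $\Omega$. On $\partial B_r$ we have $KP_k^\pm\zeta=P_k^\pm K\zeta=-r^{1-m}P_k^\pm\rho_\zeta$, so (\ref{V}) gives, uniformly in $\zeta$,
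$$r^{m-1}V(\zeta)=\frac{1}{\omega_ma_k}\big(P_k^+\rho_\zeta P_k^++P_k^-\rho_\zeta P_k^-\big)f(y,\cdot)+O(r).$$
By Lemma \ref{mean}, the integral of this over $\Sm$ tends to $(P_k^++P_k^-)f(y,\cdot)=f(y,\cdot)$. Evaluating (\ref{div}) at $v$ and using (\ref{dictionary}) proves the theorem.
\end{proof}

\begin{remark}\label{same}
By (\ref{W}), the second identity of Proposition \ref{kernels} splits into
$$-c_k\sum_j(\partial_{x_j}M)W^\pm e_jP_k^\pm=\frac{-1}{\omega_ma_k}KP_k^\pm.$$
In terms of kernels, this says $E_k=-(H_kW^+)D_xP_k^+$ and $F_k=-(H_kW^-)D_xP_k^-$. These are the relations $E_k=H_kA_{k,r}$ and $F_k=H_kB_{k,r}$ of \cite[Proposition 2]{DR}. Also, Theorem \ref{BP} for compactly supported $f$ recovers the result of \cite{DER} that $H_k$ is a fundamental solution of $\Dtwo$.
\end{remark}

For null solutions of $\Dtwo$ the volume integral disappears, and we obtain \cite[Theorem 7]{DR}.
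\begin{theorem}\textbf{(Green type integral formula)}\\
In the setting of Theorem \ref{BP}, assume that $\Dtwo f=0$ in $\Omega$. Then
\begin{align*}
f(y,v)={}&\int_{\partial\Omega}\big(H_kW^+,d\sigma_xR_kP_k^+f\big)_u+\int_{\partial\Omega}\big(E_k,d\sigma_xP_k^+f\big)_u\\
&+\int_{\partial\Omega}\big(H_kW^-,d\sigma_xQ_kP_k^-f\big)_u+\int_{\partial\Omega}\big(F_k,d\sigma_xP_k^-f\big)_u,
\end{align*}
where $W^+=P_k^+-\dfrac{2P_k^-}{m+2k-4}$ and $W^-=\dfrac{2P_k^++(m+2k)P_k^-}{m+2k-4}$.
\end{theorem}

\end{document}
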